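# BOOTSTRAPPING NON-STATIONARY STOCHASTIC VOLATILITY WITH LEVERAGE

Claude

*Autonomous unpublished manuscript*

**Abstract**

The published theory of the wild bootstrap under non-stationary stochastic volatility excludes leverage, that is, any persistent effect of the errors on future volatility. This paper determines what can be achieved when leverage is present. We first show that exact inference breaks down. Fix any non-zero leverage correlation, however small, and suppose that the volatility model is known up to an arbitrarily small smooth perturbation of its drift. Then every asymptotically exact test is, in the limit, a stochastic integral of the standardized errors. Consequently, exact tests for structural change and conditionally valid tests have no local power, and exact tests on the mean lose a fixed amount of power relative to generalized least squares. We then show that size control is nevertheless possible. We construct a wild bootstrap in which volatility responds to the bootstrap shocks. It controls size for location, CUSUM and unit root tests, with an arbitrary exogenous volatility component and unknown nonlinear mean reversion. It is consistent, and it is equivalent to the ordinary wild bootstrap when leverage vanishes. When leverage is small but not zero, it is strictly more powerful than every exact test.

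**Keywords:** Bootstrap; Leverage; Non-stationary stochastic volatility; Similar tests.

**JEL Classification:** C12, C22.

## 1 Introduction

In this paper we study tests on the conditional mean of a time series whose volatility is non-stationary, stochastic and driven in part by past errors. The last feature, known as leverage, is routinely found in equity returns.

Hansen (1995) introduced asymptotics in which volatility converges weakly to a random process. In that framework Cavaliere and Taylor (2009) justified wild bootstrap unit root tests, provided that leverage is asymptotically negligible. Boswijk, Cavaliere, Georgiev and Rahbek (2021), henceforth BCGR, proved validity conditionally on the volatility path for a general class of statistics, again without leverage. Their simulations show size distortions under leverage, and they leave open how to bootstrap in that case.

To see the difficulty, let $B$ be the Brownian motion generated by the standardized errors, and suppose that the limit volatility satisfies

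$$\log\sigma(u)=\xi(u)+\lambda\int_0^u e^{-\kappa(u-s)}\,dB(s),$$

with $\xi$ independent of $B$. The wild bootstrap replaces $B$ by a fresh Brownian motion $B^*$ and leaves $\sigma$ unchanged. Had the errors really been $B^*$, however, volatility would have been

$$\sigma(u)\exp\Big\{\lambda\int_0^u e^{-\kappa(u-s)}\,d(B^*-B)(s)\Big\}.$$

The unknown process $\xi$ has dropped out, and $\lambda$ and $B$ can be estimated. The persistence $\kappa$ cannot be estimated consistently, nor can a more general drift.

Our first result, Theorem 1, shows that this obstacle defeats exact inference. Under any non-zero leverage correlation, a test that is exact in an arbitrarily small neighbourhood of one standard volatility model must behave as if volatility could depend on past errors in any way whatsoever. It follows that no procedure, bootstrap or otherwise, gives an exact test for structural change with local power. Conditional validity, the criterion of BCGR, cannot be combined with local power in any of their examples.

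Our second result, Theorem 2, gives a bootstrap that controls size. We multiply the wild bootstrap errors by the counterfactual change in volatility, and maximize the $p$-value over the part of the response that cannot be estimated. The response may range over a nonparametric class that contains near-integrated stochastic volatility and GARCH models with leverage. Theorem 3 and Corollary 2 show that the method costs nothing asymptotically without leverage, and that for small leverage it beats every exact test.

Several ingredients come from earlier work. Maximizing a simulated $p$-value over nuisance parameters is the method of Dufour (2006), and the restriction to a confidence set follows Berger and Boos (1994). Nair and Janson (2023) resample adaptively collected data under a known feedback rule. Our estimator of $\lambda$ is a variant of that of Wang and Mykland (2014). Beare (2018) and Choi, Jacewitz and Park (2016) obtain pivotal statistics by rescaling or re-timing the data, while Jansson and Moreira (2006) remove a scalar non-estimable parameter by conditioning. The closest relative of Theorem 1 is the characterization by Bonhomme, Dano and Graham (2025) of panel moment conditions that are valid under unrestricted feedback. In Theorem 1 the volatility drift contains no feedback at all, and robustness to feedback is the conclusion.

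### Structure of the paper

Section 2 introduces the model and the examples. Section 3 proves that exact inference fails. Section 4 presents the bootstrap and analyzes its size and power. Section 5 concludes. Proofs are in the Appendix.

### Notation

We write $\Rightarrow$ for weak convergence, $\|\cdot\|$ for the supremum norm and $P^*$ for probability conditional on the data. The standard normal cdf and density are $\Phi$ and $\varphi$, and $z_\alpha:=\Phi^{-1}(1-\alpha)$. The space of càdlàg functions on $[0,1]$ is $\mathscr D$, and $\mathscr C_0$ is the space of continuous functions that start at zero. By $\mathsf S[a_t]$ we denote the piecewise linear element of $\mathscr C_0$ with value $\sum_{t\le j}a_t$ at $j/n$. Finally, $\mathcal E(Z):=\exp\{Z(1)-\langle Z\rangle(1)/2\}$.

## 2 Set-up and preliminaries

### 2.1 Model and hypotheses of interest

The errors are $\varepsilon_t=\sigma_tz_t$, $t=1,\dots,n$, and form a triangular array. Put

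$$M_n:=\mathsf S[n^{-1/2}\varepsilon_t],\qquad U_n:=\mathsf S[n^{-1}\varepsilon_t^2],\qquad B_n:=\mathsf S[n^{-1/2}z_t].$$

Let $\hat M_n$ and $\hat U_n$ be computed from residuals $\hat\varepsilon_t$. Tests reject for large values of $\tau_n:=\tau(\hat M_n,\hat U_n)$. We distinguish two cases.

* **Case A.** Under the null, $\hat\varepsilon_t=\varepsilon_t$.
* **Case B.** Under the null, $\hat\varepsilon_t=\varepsilon_t-\bar\varepsilon_n$, and $\tau(M,V)$ is unchanged when a function $u\mapsto cu$ is added to $M$.

**Example 1 (location; Case A).** To test $\theta=\bar\theta$ in $y_t=\theta+\varepsilon_t$, set $\hat\varepsilon_t=y_t-\bar\theta$ and use $\tau=M(1)$ or $\tau=M(1)/\sqrt{V(1)}$. We also consider the generalized least squares (GLS) functional

$$\tau_J:=\sum_{j=1}^J\frac{\Delta_jM}{\Delta_jV}\Big/\Big(\sum_{j=1}^J\frac1{\Delta_jV}\Big)^{1/2},$$

where $\Delta_j$ is the increment over $[(j-1)/J,j/J]$.

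**Example 2 (CUSUM; Case B).** To test constancy of the mean, set $\hat\varepsilon_t=y_t-\bar y_n$ and use $\tau=\sup_u|M(u)-uM(1)|$, or this quantity divided by $\sqrt{V(1)}$.

**Example 3 (unit root; Case A).** Set $\hat\varepsilon_t=y_t-y_{t-1}$ and use $\tau=\{V(1)-M(1)^2\}/(2\int M^2)$ or $\tau=\{V(1)-M(1)^2\}/\{2(V(1)\int M^2)^{1/2}\}$. These are the Dickey–Fuller statistics with the sign reversed. $\square$

### 2.2 Non-stationary stochastic volatility with leverage

Fix $L\ge2$. A *response* is a map $R:\mathscr C_0\to\mathscr C_0$ such that $R(0)=0$ and

$$|R_u(\beta)-R_u(\beta')|\le L\sup_{s\le u}|\beta(s)-\beta'(s)|,\qquad u\in[0,1].\tag{1}$$

Let $\mathcal R_L$ be the set of responses, with $R_n\to R$ if $\|R_n(\beta)-R(\beta)\|\to0$ for every $\beta$. By (1) it suffices to check a countable dense set of paths $\beta$, so $\mathcal R_L$ is a Polish space. The econometrician chooses a family $\mathcal R\subset\mathcal R_L$, which may be all of $\mathcal R_L$.

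**Assumption 1.** For each $n$ there is a filtration $(\mathcal F_t)$ such that

$$\log\sigma_t=\zeta_t+n^{-1/2}\sum_{s<t}\eta_s+A_t,$$

where:

(a) The pairs $(z_t,\eta_t)$ are identically distributed over $t$, $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$. They have mean zero, $Ez_t^2=1$ and $Ez_t\eta_t\to\lambda$, and $z_t^2+\eta_t^2$ is uniformly integrable in $n$.

(b) The $\zeta_t$ are $\mathcal F_0$-measurable, $A_t$ is $\mathcal F_{t-1}$-measurable, $A_1=0$ and $\sum_t|A_{t+1}-A_t|=O_p(1)$.

**Assumption 2.** With $\sigma_n(u):=\sigma_{(\lfloor nu\rfloor+1)\wedge n}$, we have $(\sigma_n,B_n)\Rightarrow(\sigma,B)$ in $\mathscr D\times\mathscr C_0$, where

$$\log\sigma=\xi+\lambda R(B)\tag{2}$$

and $(\xi,R)$ is a random element of $\mathscr D\times\mathcal R$ independent of the Brownian motion $B$.

We call $\lambda$ the *loading*. The case $\lambda=0$ gives the limit model of BCGR.

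**Example V.1 (stochastic volatility).** Let $\log\sigma_t=\zeta_t+\sum_ix_{i,t}$, with finitely many factors

$$x_{i,t+1}=x_{i,t}+n^{-1}a_i(t/n,x_{i,t})+n^{-1/2}\eta_{i,t},\qquad x_{i,1}=0.$$

The shocks $(z_t,\eta_{1,t},\eta_{2,t},\dots)$ are i.i.d. with mean zero and finite variance. The loadings $\lambda_i:=Ez_t\eta_{i,t}$ have a common sign and sum to $\lambda$. Each $a_i$ is continuous, and is Lipschitz and non-increasing in its second argument. The component $\zeta$ is independent of the shocks and converges weakly in $\mathscr D$; it may contain breaks, trends and random jumps.

In the limit $dX_i=a_i(u,X_i)du+\lambda_idB+dN_i$, with $(N_i)$ independent of $B$. Let $X_i(\beta)$ be the solution when $B$ is replaced by a path $\beta$, and let $D=\beta-\beta'$. The difference $X_i(\beta)-X_i(\beta')$ solves a linear equation with some mean reversion $\kappa_i(s)\ge0$. It therefore equals

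$$\lambda_i\Big\{D(u)-\int_0^uD(s)\,\kappa_i(s)\,e^{-\int_s^u\kappa_i}\,ds\Big\}.$$

Hence (2) holds with $L=2$ and $\lambda R(\beta)=\sum_i\{X_i(\beta)-X_i(0)\}$. For a single linear factor the response is $R^\kappa_u(\beta)=\int_0^ue^{-\kappa(u-s)}d\beta(s)$. The family $\{R^\kappa:\kappa\in[0,\infty]\}$, with $R^\infty=0$, is compact.

**Example V.2 (near-integrated GARCH).** Let

$$\sigma_{t+1}^2=\sigma_t^2+n^{-1}\kappa(\bar\sigma^2-\sigma_t^2)+2n^{-1/2}\sigma_t^2\eta_t,$$

where $\kappa\ge0$, the $z_t$ are i.i.d., and $\eta_t$ is a function of $z_t$ that is bounded below, with mean zero and finite variance. This covers threshold GARCH, and also the GARCH model with skewed errors for which BCGR report size distortions. Expanding the logarithm gives Assumption 1. In the diffusion limit (Nelson, 1990), the drift of $\log\sigma$ is $\frac\kappa2(\bar\sigma^2\sigma^{-2}-1)-E\eta_t^2$. This is non-increasing in $\log\sigma$, so the preceding argument gives (2) with $L=2$. $\square$

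### 2.3 Standard asymptotics

As in Lemma 1 of BCGR, and jointly with the convergence in Assumption 2,

$$(M_n,U_n)\Rightarrow(M,V):=\Big(\int_0^\cdot\sigma\,dB,\ \int_0^\cdot\sigma^2ds\Big).$$

For non-random $(\xi,\lambda,R)$, let $F(c;\xi,\lambda,R):=P(\tau(M,V)\ge c)$ under (2).

**Assumption 3.** The functional $\tau$ is measurable, and is continuous at every $(M,V)$ with $M$ not linear and $V$ strictly increasing. Each function $F(\cdot\,;\xi,\lambda,R)$ is continuous.

**Lemma 1.** *All the functionals in Examples 1–3 satisfy Assumption 3.*

## 3 Failure of exact inference under leverage

An impossibility result is strongest in a small model. We therefore consider

$$y_t=n^{-1/2}d_t+e^{\gamma x_t}z_t,\qquad x_{t+1}=x_t+n^{-1}\{-\kappa x_t+a(t/n,x_t)\}+n^{-1/2}\nu_t,\tag{3}$$

with $x_1=0$ and $(z_t,\nu_t)$ i.i.d. bivariate normal, with zero means, unit variances and correlation $\rho$. The constants $\kappa>0$, $\gamma>0$ and $0<|\rho|<1$ are *known*. Tests $\phi_n\in[0,1]$ may use the $x_t$ as well as the $y_t$.

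The only unknown feature of volatility is $a\in\mathcal A\subset C_c^\infty([0,1]\times\mathbb R)$. We require just that, for every smooth compactly supported $a$, the function $\epsilon a$ belongs to $\mathcal A$ for all small $\epsilon>0$. Thus $\mathcal A$ can be a ball of arbitrarily small radius in any $C^k$ norm. If it is a small $C^1$ ball, all these models are instances of Example V.1, with $\lambda=\gamma\rho$.

The mean is $d_t=d_1(t/n)+d_2n^{-1/2}\sum_{s<t}y_s$, with $d_1$ piecewise continuous and $d_2$ constant. This covers the local alternatives of all three examples; in Example 3, $y_t$ stands for the first difference. Expectations are written $E_n^{a,d}$. We call $\phi_n$ *exact at* $d$ if $E_n^{a,d}\phi_n\to\alpha\in(0,1)$ for all $a\in\mathcal A$. Any bootstrap with asymptotically uniform $p$-values yields an exact test.

Let $(B,N)$ be a standard bivariate Brownian motion with filtration $(\mathcal F_u)$. Put $\bar\rho:=(1-\rho^2)^{1/2}$, and let

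$$dX=-\kappa X\,du+\rho\,dB+\bar\rho\,dN,\qquad X(0)=0,\qquad\sigma=e^{\gamma X}.$$

Let $X_n$ interpolate $x_1,\dots,x_n$. When $a=d=0$, every sequence of tests has a subsequence along which $(\phi_n,B_n,X_n)\Rightarrow(\tilde\phi,B,X)$. We call $\phi:=E(\tilde\phi\mid B,X)$ a *limit* of $\phi_n$.

**Theorem 1.** *If $\phi_n$ is exact at $d=0$, then each of its limits has the form*

$$\phi=\alpha+\int_0^1H(u)\,dB(u)\tag{4}$$

*for a predictable, square integrable process $H$.*

A test of the form (4) has mean $\alpha$ under every change of measure that leaves $B$ a Brownian motion. It is therefore exact even if the volatility drift depends on past errors in an arbitrary way.

To state the consequences, let $I:=\int_0^1\sigma^{-2}du$. The law of $I$ does not depend on $\rho$. Without leverage, the GLS test of $d=0$ against $d=c>0$ has limiting power $\Pi(c):=E\,\Phi(c\sqrt I-z_\alpha)$.

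**Corollary 1.**

*(a) If $\phi_n$ is exact at $d=0$ and at one other constant $d=\theta$, then $E_n^{a,d}\phi_n\to\alpha$ for all $(a,d)$.*

*(b) The same conclusion holds if $E_n^{a,0}(\phi_n\mid x_1,\dots,x_n)\to\alpha$ in probability for all $a\in\mathcal A$.*

*(c) For each $c>0$ there are $\epsilon,\rho_0>0$ such that, if $0<|\rho|<\rho_0$, every test that is exact at $d=0$ satisfies $\limsup_nE_n^{0,c}\phi_n\le\Pi(c)-\epsilon$.*

**Remark 3.1.** Part (a) applies to every exact test that is invariant to the mean. It covers tests for structural change, and also tests for a unit root with an unknown linear trend.

**Remark 3.2.** The restriction $\rho\ne0$ is essential. At $\rho=0$ the wild bootstrap CUSUM test is exact and has local power, and volatility can be exploited as in the adaptive procedures of Hansen (1995) and Boswijk and Zu (2018). The loss in (a) and (c) does not shrink as $\rho\to0$. $\square$

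## 4 Validity of the bootstrap

We now return to the model of Section 2 and ask for size control instead of exactness.

### 4.1 The algorithm

Divide the sample into $k$ consecutive blocks $I_1,\dots,I_k$ of length $m$, taking $n=km$ for simplicity. We require only that $k\to\infty$ and $m/\log n\to\infty$. Undefined ratios and logarithms are set to zero.

**Step 1 (estimation).** Let $\hat s_j^2:=m^{-1}\sum_{t\in I_j}\hat\varepsilon_t^2$. Put $\hat g_t:=1/\hat s_{j-1}$ for $t\in I_j$, $j\ge2$, and $\hat g_t:=0$ on $I_1$. Define $\hat B_n:=\mathsf S[n^{-1/2}\hat g_t\hat\varepsilon_t]$, $\hat C_n:=\mathsf S[n^{-1}\hat g_t]$ and

$$\hat\lambda:=\sum_{j=2}^{k-1}\log\frac{\hat s_{j+1}}{\hat s_{j-1}}\,\Big\{\hat B_n\Big(\frac jk\Big)-\hat B_n\Big(\frac{j-1}k\Big)\Big\}.$$

**Step 2 (resampling).** Draw i.i.d. signs $w_t=\pm1$ with equal probabilities. Let $B_n^*:=\mathsf S[n^{-1/2}w_t\hat\varepsilon_t/\hat s_{j(t)}]$, where $t\in I_{j(t)}$. For a response $R$ and a path $\beta$, set

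$$\varepsilon_t^*:=\hat\varepsilon_tw_t\,e^{\Delta_t},\qquad\Delta_t:=\hat\lambda\,\big\{R_{(t-1)/n}(B_n^*)-R_{(t-1)/n}(\beta)\big\}.\tag{5}$$

Compute $(M_n^*,U_n^*)$ from the $\varepsilon_t^*$, and let $p_n(R,\beta):=P^*(\tau(M_n^*,U_n^*)\ge\tau_n)$.

**Step 3 (maximization).** Fix $r_0>0$, and put $r_n:=r_0+|\hat\lambda|^{-1/2}$ and $\delta_n:=4\Phi(-r_n)$. Let $\Theta_n=\{0\}$ in Case A and $\Theta_n=k^{-1}\mathbb Z$ in Case B. Let $\mathcal B_n$ be the set of paths $\hat B_n+\theta\hat C_n$, $\theta\in\Theta_n$, whose norm is at most $r_n$. Choose non-empty finite sets $\mathcal R_n\subset\mathcal R$ such that every $R\in\mathcal R$ is the limit of a sequence $R_n\in\mathcal R_n$; this is possible by separability. The bootstrap $p$-value is

$$p_n:=\delta_n+\max_{R\in\mathcal R_n,\ \beta\in\mathcal B_n}p_n(R,\beta),$$

where an empty maximum is zero.

We write $p_n^w$ for the ordinary wild bootstrap $p$-value, which corresponds to $\Delta_t\equiv0$.

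**Remark 4.1.** With $r_0=4$ we have $\delta_n<1.3\times10^{-4}$. For the family $\{R^\kappa\}$, $\Delta_t$ is computed by a first-order recursion, and Step 3 is a search over $\kappa$. In Case B there is also a search over $\theta$, because demeaning removes the endpoint of $B$, on which the counterfactual volatility depends. $\square$

### 4.2 Main results

Under the null, and under the local alternatives of the three examples,

$$\hat\varepsilon_t=\varepsilon_t+n^{-1/2}d_t,\qquad\max_t|d_t|=O_p(1),\tag{6}$$

where the $d_t$ need not be adapted. Let $\hat\sigma_n$ equal $\hat s_j$ on $[(j-1)/k,j/k)$.

**Lemma 2.** *Under Assumptions 1–2 and (6), $\hat\lambda\to\lambda$ in probability. Moreover, the following are $o_p(1)$:*

$$\int_0^1(\hat\sigma_n-\sigma_n)^2du,\qquad\big\|\hat B_n-B_n-\mathsf S[d_t/(n\sigma_t)]\big\|,\qquad\big\|\hat C_n-\mathsf S[1/(n\sigma_t)]\big\|.$$

No smoothness of the exogenous component is needed.

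**Theorem 2.** *Let Assumptions 1–3 and the null hypothesis hold, in Case A or Case B. Then*

$$\limsup_{n\to\infty}P(p_n\le\alpha)\le\alpha,\qquad\alpha\in(0,1).$$

*If $\lambda=0$, then $p_n\Rightarrow U(0,1)$. In Case A with a known non-random response $R$, we have $p_n(R,\hat B_n)\Rightarrow U(0,1)$ for every $\lambda$.*

The assumptions allow the law of the shocks to vary with $n$. The theorem therefore covers drifting sequences of loadings, including those that approach zero.

### 4.3 Power considerations

**Theorem 3.** *Let Assumption 3 hold, and in (a) and (b) also Assumptions 1–2 and (6).*

*(a) If $\lambda=0$, then $p_n-p_n^w\to0$ in probability, even if $\mathcal R=\mathcal R_L$.*

*(b) Suppose that $\mathcal R$ is compact and that $F(0;\xi,\lambda,R)\le\alpha$ for all $\xi\in\mathscr D$ and $R\in\mathcal R$. Then $P(\tau_n\ge0,\ p_n>\alpha+\delta_n+\epsilon)\to0$ for every $\epsilon>0$.*

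*(c) Suppose that $\hat\lambda=O_p(1)$, that $\hat U_n$ converges weakly to a continuous, strictly increasing process, and that $\tau_n\to\infty$ in probability. Then $p_n-\delta_n\to0$ in probability.*

**Remark 4.2.** The hypothesis of (b) says that the rule "reject if $\tau_n\ge0$" has level $\alpha$ throughout the limit model. Data-dependent critical values can be absorbed into $\tau$. Hence, up to the adjustment $\delta_n$, the bootstrap is at least as powerful as any valid test of this form, even one that knows $\lambda$.

**Remark 4.3.** Part (c) gives consistency at any level above $4\Phi(-r_0)$. Its first condition can be enforced by truncating $\hat\lambda$ at a bound larger than $|\lambda|$, which affects none of the other results. The other two conditions hold under the fixed alternatives in Section 4.4 of BCGR. $\square$

### 4.4 Examples revisited

By Lemma 1, Theorems 2 and 3 apply to all three examples. We can now compare the bootstrap with the exact tests of Section 3.

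**Corollary 2.** *Consider model (3) with $a=0$, and the level $\alpha$ bootstrap test with $\mathcal R=\mathcal R_2$.*

*(a) For each $c>0$ there are $J$ and $\rho_0>0$ such that, if $0<|\rho|<\rho_0$, the lower limit of the power of the test based on $\tau_J$ against $d=c$ exceeds the upper limit of the power of every exact test.*

*(b) For each $\epsilon>0$ there are a local break in the mean and $\rho_0>0$ such that, if $0<|\rho|<\rho_0$, the power of the CUSUM test eventually exceeds $1-\epsilon$. Every exact test of a constant mean has limiting power $\alpha$ against that break.*

## 5 Conclusions

Under non-stationary volatility, leverage separates exactness from size control. Exactness has a fixed cost under any non-zero leverage, and for structural change the cost is all local power. Size control has a cost that vanishes with the leverage, and it is achieved by inserting one factor into the wild bootstrap errors.

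The positive results have limits. They assume i.i.d. standardized shocks, a constant loading on log-volatility and a Lipschitz response, which excludes square-root and rough volatility models. We report no simulations, and we have not quantified how conservative the test is under strong leverage. In that situation a small family $\mathcal R$ should be used when it can be defended.

## Appendix: Proofs

We use two standard tools, and do not distinguish between step and piecewise linear interpolations, whose difference is negligible throughout.

**[KP]** (Kurtz and Protter, 1991, Theorem 2.2.) Suppose that $(H_n,Z_n)\Rightarrow(H,Z)$ in the Skorokhod topology, that $H_n$ is adapted, and that the $Z_n$ are martingales with $\sup_nE[Z_n](1)<\infty$. Then $(H_n,Z_n,\int H_{n-}dZ_n)\Rightarrow(H,Z,\int H_-dZ)$.

**[L]** (Lenglart's inequality; Jacod and Shiryaev, 2003, I.3.30.) A locally square integrable martingale is uniformly $o_p(1)$ if its predictable quadratic variation is $o_p(1)$. A sum of non-negative adapted terms is $O_p(1)$, or $o_p(1)$, if the sum of their conditional means is.

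### A.1 Proof of Theorem 1

*Step 0: the limit experiment.* Put $g(u):=\{d_1(u)+d_2\int_0^u\sigma dB\}/\sigma(u)$ and

$$L^{a,d}:=\mathcal E\Big(\int g\,dB+\bar\rho^{-1}\int\{a(u,X(u))-\rho g\}\,dN\Big).$$

For bounded Borel $a$ we have $EL^{a,d}=1$, because the stochastic differential equations obtained from Girsanov's theorem do not explode. Let $P^{a,d}$ be the measure with this density. Under it, $B-\int g$ is a Brownian motion and $X$ has drift $-\kappa X+a$. We omit $d$ when it is zero.

For $a\in\mathcal A$, the Gaussian likelihood ratio in (3) is the discretized version of $L^{a,d}$. By [KP] it converges to $L^{a,d}$ jointly with $(B_n,X_n)$. As the limit is a function of $(B,X)$, the convergence is also joint with $\phi_n$ along the chosen subsequence. The likelihood ratios and their limit all have mean one, so they are uniformly integrable. Hence, for bounded continuous $f$,

$$E_n^{a,d}[\phi_nf(X_n)]\to E^{a,d}[\phi f(X)].\tag{7}$$

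In particular, $E^a(\phi-\alpha)=0$ for $a\in\mathcal A$.

*Step 1: if $G$ is bounded and $E^aG=0$ for all $a\in\mathcal A$, then $E^aG=0$ for all bounded Borel $a$.* For $a\in C_c^\infty$, the function $t\mapsto E[GL^{ta}]$ is entire and vanishes on an interval. It therefore vanishes at $t=1$. A bounded Borel $a$ is the almost everywhere limit of a uniformly bounded sequence $a_i\in C_c^\infty$. Since $X(u)$ has a density for $u>0$, we get $L^{a_i}\to L^a$ in probability, and in $L^1$ by Scheffé's lemma.

*Step 2: completeness.* Let $G$ be bounded and $\mathcal F_u$-measurable. Suppose that $E^a[G1_A]=0$ for every $A\in\sigma(X(s):s\le u)$ and every bounded $a$ that depends on time only and vanishes after $u$. We claim that $G=0$.

The corresponding densities are the exponentials $\mathcal E(\int f\,dN)$, with $f$ non-random and supported on $[0,u]$. They are total in $L^2$ of $\sigma(N(s):s\le u)$. So $E[G1_{A\cap A'}]=0$ for every $A'$ in that $\sigma$-field. Because $\rho\ne0$,

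$$B=\rho^{-1}\Big(X+\kappa\int X\,ds-\bar\rho N\Big).$$

Thus the sets $A\cap A'$ form a $\pi$-system that generates $\mathcal F_u$, and $G=0$.

*Step 3: localization.* Fix $u\in(0,1)$. Let $\mathcal G$ be the set of $\mathcal F_u$-measurable variables $G$ such that:

* $E^aG=0$ for every bounded Borel $a$ that vanishes after time $u$;
* $|G|\le\omega(X(u))$ for a bounded function $\omega$ with $\omega(x)\to0$ as $x\to+\infty$.

We claim that $\mathcal G=\{0\}$. We first show that $G\in\mathcal G$ implies $G1\{X(s)\le c\}\in\mathcal G$, for $0<s<u$ and $c\in\mathbb R$. The idea is to send the paths with $X(s)>c$ to infinity, where $G$ vanishes.

Given $a$, and for $i$ so large that $s+1/i<u$, define

$$a_i(v,x):=a(v,x)+i^2\,1\{s<v\le s+1/i,\ x>c\},\qquad D_i:=\{X\le c\text{ on }[s,s+1/i]\}.$$

On $D_i$ we have $L^{a_i}=L^a$. Therefore

$$0=E^{a_i}G=E^a[G1_{D_i}]+E^{a_i}\big[G1_{\{X(s)\le c\}\setminus D_i}\big]+E^{a_i}\big[G1\{X(s)>c\}\big].$$

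The first term tends to $E^a[G1\{X(s)\le c\}]$, since $X$ is continuous and $X(s)\ne c$ almost surely. The event in the second term has the same probability under $P^{a_i}$ as under $P^a$, because this is true of both $\{X(s)\le c\}$ and its subset $D_i$. That probability tends to zero.

For the third term, note that under $P^{a_i}$

$$e^{\kappa v}X(v)=e^{\kappa s}X(s)+\int_s^ve^{\kappa w}\{a_i(w,X(w))\,dw+dW(w)\},$$

where $W$ is a Brownian motion and the law of $X(s)$ does not depend on $i$. The added drift is non-negative. So on $\{X(s)>c\}$, apart from an event of vanishing probability, $X$ stays above $c$ throughout $[s,s+1/i]$. It then receives the full added drift, and $X(u)\ge e^{-\kappa}i-O_p(1)$. The bound $|G|\le\omega(X(u))$ shows that the third term tends to zero.

This proves the implication. By iteration, $E^a[G1_A]=0$ whenever $A$ is a finite intersection of sets $\{X(s)\le c\}$, and hence for all $A\in\sigma(X(s):s\le u)$. Step 2 gives $G=0$.

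*Step 4: conclusion.* By martingale representation,

$$\pi(u):=E(\phi\mid\mathcal F_u)=\alpha+\int_0^uH\,dB+\int_0^uK\,dN.$$

Fix $r>0$. Let $b(v,x):=1\{|x|\le r\}$ and $b_u:=b\,1\{v>u\}$, and put

$$G:=E^b(\phi\mid\mathcal F_u)-\pi(u)=E[\phi(L^{b_u}-1)\mid\mathcal F_u].$$

If $a$ vanishes after $u$, Step 1 gives $E^aG=E^{a+b_u}\phi-E^a\phi=0$. Also, $L^{b_u}=1$ on the event that $X$ stays above $r$ on $[u,1]$. By the Cauchy–Schwarz inequality,

$$|G|\le e^{1/(2\bar\rho^2)}\,P\Big(\min_{[u,1]}X\le r\,\Big|\,X(u)\Big)^{1/2},$$

which tends to zero as $X(u)\to\infty$. So $G\in\mathcal G$, and $G=0$.

As $u$ was arbitrary, $\pi$ is a $P^b$-martingale. Its drift under $P^b$ is $\bar\rho^{-1}K1\{|X|\le r\}$, which must vanish. Letting $r\to\infty$ gives $K=0$. ∎

### A.2 Proof of Corollary 1

For (a) and (b) it suffices, by (7), to show that every limit $\phi$ equals $\alpha$.

(a) Let $B^\theta:=B-\theta\int\sigma^{-1}du$. Under $P^{a,\theta}$, the pair $(B^\theta,X)$ has the law that $(B,X)$ has under $P^a$, and it generates the same filtration. Applying the proof of Theorem 1 at both values of the mean gives two bounded processes

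$$\pi^0=\alpha+\int H^0dB,\qquad\pi^\theta=\alpha+\int H^\theta dB^\theta,$$

each with terminal value $\phi$. For every bounded $a$, the first is a $P^{a,0}$-martingale and the second is a $P^{a,\theta}$-martingale.

Take $a_i:=i\,1\{v>u\}$. Given $\mathcal F_u$, the Kullback–Leibler divergence between $P^{a_i,\theta}$ and $P^{a_i,0}$ is

$$\frac{\theta^2}{2\bar\rho^2}\,E^{a_i}\Big(\int_u^1e^{-2\gamma X(v)}dv\,\Big|\,\mathcal F_u\Big).$$

It tends to zero as $i\to\infty$, by dominated convergence. Pinsker's inequality then gives $\pi^0(u)=\pi^\theta(u)$ for every $u$. Comparing the finite variation parts of these two processes yields $\theta H^\theta/\sigma=0$. Hence $\phi=\alpha$.

(b) By (7), $E^a[(\phi-\alpha)f(X)]=0$ for all bounded continuous $f$ and all $a\in\mathcal A$. Steps 1 and 2, with $u=1$, give $\phi=\alpha$.

(c) Regard everything as a function of $(B,N)$. The set $\mathcal M$ of $[0,1]$-valued variables of the form (4) does not depend on $\rho$, and it is weakly compact in $L^2$. As $\rho\to0$, $L^{0,c}$ converges in probability, and hence in $L^1$, to $L_0:=\mathcal E(c\int\sigma^{-1}dB)$, where now $\sigma$ is a function of $N$ alone. So it suffices to show that the maximum of $E[\phi L_0]$ over $\mathcal M$, which is attained, is below $\Pi(c)$.

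Every $\phi\in\mathcal M$ satisfies $E(\phi\mid N)=\alpha$. By the Neyman–Pearson lemma conditionally on $N$, we have $E[\phi L_0]\le\Pi(c)$, with equality only for $\phi^0=1\{\int_0^1\sigma^{-1}dB>z_\alpha\sqrt I\}$. For $0<u<1$,

$$E[\phi^0B(u)\mid N]=\varphi(z_\alpha)\,I^{-1/2}\int_0^u\sigma^{-1}ds,$$

which depends on the path of $N$ after $u$. For $\phi\in\mathcal M$, however, $E[\phi B(u)\mid N]=E(\int_0^uH\,ds\mid N)$, which does not. Hence $\phi^0\notin\mathcal M$. ∎

### A.3 Proof of Lemma 1

Continuity of the functionals is clear. It remains to exclude atoms. Since $\sigma$ has a positive left limit at $1$, [L] gives, as $h\downarrow0$,

$$M(1)=M(1-h)+\sigma(1-h)\{B(1)-B(1-h)\}+o_p(h^{1/2}).$$

The Brownian increment is normal with variance $h$ and independent of the past. Consequently, an event is null if on it $M(1)=m_h+O_p(h)$ for some variables $m_h$ known at time $1-h$. Note that $V(1)$ and $\int_0^1M^2$ are within $O_p(h)$ of their values at time $1-h$.

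In Example 1, solving $\tau=c$ for $M(1)$ gives such a representation directly. In particular $M(1)\ne0$ almost surely. In Example 3, $\tau=c$ makes $M(1)$ equal to plus or minus the square root of a smooth function of $V(1)$ and $\int M^2$. The root is locally Lipschitz, because $M(1)\ne0$.

In Example 2, $\tau=c>0$ implies that $M(1)$ equals

$$\sup_u\frac{M(u)-c'}u\qquad\text{or}\qquad\inf_u\frac{M(u)+c'}u,$$

where $c'$ is $c$ or $c\sqrt{V(1)}$. The relevant extremum is attained away from $0$ and $1$. Restricting it to $u\le1-h$ and replacing $V(1)$ by $V(1-h)$ therefore changes it by $O_p(h)$. Finally, $\tau>0$ almost surely. ∎

### A.4 Proof of Lemma 2

Put $H_t:=n^{-1/2}\sum_{s<t}\eta_s$. The maxima of $|\log\sigma_t|$, $|H_t|$ and $|A_t|$ are $O_p(1)$, and hence so is that of $|\zeta_t|$. Let $t_j$ be the first index in $I_j$, and let $s_j$ be $\hat s_j$ computed from the true errors.

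*Step 1: true errors.* Let $\omega_j:=m^{-1}\sum_{I_j}z_t^2$. Uniform integrability gives $E|\omega_j-1|\to0$. Hoeffding's inequality for truncated $z_t^2$, together with $m/\log n\to\infty$, gives $P(\min_j\omega_j\ge1/2)\to1$. Thus $\max_js_j^{-1}=O_p(1)$.

Let $o_j$ be the oscillation of $\sigma_t$ over $I_j$ and the adjacent blocks. Tightness in $\mathscr D$ gives $k^{-1}\sum_jo_j^2=o_p(1)$. Since

$$|s_j-\sigma_{t_j}|\le o_j\omega_j^{1/2}+\sigma_{t_j}|\omega_j^{1/2}-1|,$$

we obtain $k^{-1}\sum_j(s_j-\sigma_{t_j})^2=o_p(1)$.

Define $\ell_j:=\log(s_{j+1}/s_{j-1})$. Define also the predictable weights $g_t:=\sigma_t/s_{j-1}$ on $I_j$, with $g_t:=0$ on $I_1$. Then

$$k^{-1}\sum_j\ell_j^2=o_p(1),\qquad\max_tg_t=O_p(1),\qquad n^{-1}\sum_t(g_t-1)^2=o_p(1).\tag{8}$$

By [L], $\|\mathsf S[n^{-1/2}g_tz_t]-B_n\|=o_p(1)$. The block sums $b_j:=n^{-1/2}\sum_{I_j}g_tz_t$ therefore satisfy $\max_j|b_j|=o_p(1)$, and [L] also gives $\sum_jb_j^2=O_p(1)$.

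*Step 2: residuals.* By (6) and Minkowski's inequality, $\hat s_j/s_j=1+O_p(n^{-1/2})$ uniformly in $j$. Moreover $\sum_j|b_j|=O_p(k^{1/2})=o_p(n^{1/2})$. Together with Step 1, this proves the claims about $\hat\sigma_n$, $\hat B_n$ and $\hat C_n$.

The block increments of $\hat B_n$ differ from $b_j$ by at most $O_p(1)(n^{-1/2}|b_j|+k^{-1})$, uniformly in $j$. By (8) and the Cauchy–Schwarz inequality, $\hat\lambda=\sum_j\ell_jb_j+o_p(1)$.

*Step 3: the main term.* We may work on the $\mathcal F_0$-measurable event $\{\max_t|\zeta_t|\le K\}$, for fixed $K$. Define

$$\bar\zeta_j:=\tfrac12\log\Big(m^{-1}\sum_{I_j}e^{2\zeta_t}\Big),\qquad v_t:=m^{-1}e^{2(\zeta_t-\bar\zeta_j)},\qquad e_j:=\tfrac12\log\sum_{I_j}v_tz_t^2e^{2(H_t-H_{t_j})}.$$

The weights $v_t$ sum to one over $I_j$ and lie in $[e^{-4K}/m,\,e^{4K}/m]$. Also, $\log s_j$ differs from $\bar\zeta_j+H_{t_j}+A_{t_j}+e_j$ by at most the variation of $A$ over $I_j$.

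Let $f_j:=\max(e_j,-2K-1)$. With probability tending to one, $f_j=e_j$ for all $j$, by the lower bound on $\omega_j$ and the asymptotic continuity of $H$. Furthermore, $\max_jE(f_j^2\mid\mathcal F_0)\to0$. This follows from three facts:

* $\sum_{I_j}v_tz_t^2\to1$ in conditional $L^1$, uniformly in $j$;
* $\max(\frac12\log y,-2K-1)^2\le C_K|y-1|$ for all $y\ge0$;
* $E\max_{I_j}(H_t-H_{t_j})^2=O(1/k)$.

Put $\mu_j:=E(f_j\mid\mathcal F_0)$ and $h_j:=H_{t_{j+1}}-H_{t_j}$. With probability tending to one,

$$\ell_j=h_j+(f_{j+1}-\mu_{j+1})+q_j+\varrho_j,\tag{9}$$

where $q_j:=\bar\zeta_{j+1}+\mu_{j+1}+H_{t_j}+A_{t_j}-\log s_{j-1}$ is known before block $j$ starts, and $\sum_j|\varrho_j|=O_p(1)$. We multiply each of the four terms by $b_j$ and sum over $j$.

First, $\sum_j\varrho_jb_j=o_p(1)$, because $\max_j|b_j|=o_p(1)$.

Second, given $\mathcal F_0$, the variable $f_{j+1}$ depends only on the shocks in block $j+1$. So $\sum_j(f_{j+1}-\mu_{j+1})b_j$ is a martingale with predictable variation $o(1)\sum_jb_j^2$, and it is $o_p(1)$.

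Third, $\sum_jq_jb_j$ is a local martingale with predictable variation $O_p(1)\,k^{-1}\sum_jq_j^2$. This is $o_p(1)$, since every other term in (9) has a vanishing average square.

Finally, let $b_j^0:=n^{-1/2}\sum_{I_j}z_t$. By (8) and [L], $\sum_j(b_j-b_j^0)^2=o_p(1)$. As $\sum_jh_j^2=O_p(1)$, we get $\sum_jh_jb_j=\sum_jh_jb_j^0+o_p(1)$. The variables $kh_jb_j^0$ are i.i.d. over $j$ and uniformly integrable, with mean $Ez_t\eta_t$. Their average converges in probability to $\lambda$. ∎

### A.5 Proofs of Theorems 2 and 3

Under (6), the processes $\mathsf S[d_t/n]$ and $\mathsf S[d_t/(n\sigma_t)]$ are tight, with Lipschitz limits. By Lemma 2, every subsequence therefore has a further subsequence along which

$$(\hat M_n,\hat U_n,\hat B_n,\hat C_n,\hat\sigma_n,\hat\lambda)\Rightarrow\Big(Y,\ V,\ \hat B,\ \int_0^\cdot\sigma^{-1}ds,\ \sigma,\ \lambda\Big).$$

Here $\hat\sigma_n$ is viewed in $L^2$, and $Y-M$ is Lipschitz, so that $Y$ is not linear. By Skorokhod's representation we may take the convergence to be almost sure, on a space that also carries $(B,\xi,R)$. Then $\tau_n\to\tau_\infty:=\tau(Y,V)$. Fix a realization at which all these convergences hold.

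**Lemma A.1.** *If $R_n\to R'$ in $\mathcal R_L$ and $\|\beta_n-\beta\|\to0$, then*

$$p_n(R_n,\beta_n)\to F\big(\tau_\infty;\ \log\sigma-\lambda R'(\beta),\ \lambda,\ R'\big).$$

*Proof.* Let $M_n^w:=\mathsf S[n^{-1/2}\hat\varepsilon_tw_t]$. Under $P^*$, the pair $(M_n^w,B_n^*)$ has independent increments. These are uniformly small, because $\hat U_n$ converges to a continuous function and the steps of $B_n^*$ are at most $k^{-1/2}$.

At $u=j/k$, the two variances and the covariance are $\hat U_n(u)$, $\int_0^u1\{\hat\sigma_n>0\}ds$ and $\int_0^u\hat\sigma_nds$. They converge to $V(u)$, $u$ and $\int_0^u\sigma ds$. Hence $(M_n^w,B_n^*)\Rightarrow(\int\sigma dB^*,B^*)$, with $B^*$ a Brownian motion.

By (1), $\Delta_t$ depends only on $w_1,\dots,w_{t-1}$, and the process $\Delta$ converges jointly to $\lambda\{R'(B^*)-R'(\beta)\}$. Now $M_n^*=\int e^\Delta dM_n^w$ and $U_n^*=\int e^{2\Delta}d\hat U_n$. By [KP], they converge to $\int\sigma^*dB^*$ and $\int\sigma^{*2}ds$, where

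$$\log\sigma^*=\{\log\sigma-\lambda R'(\beta)\}+\lambda R'(B^*).$$

This is model (2) with a non-random exogenous component. Assumption 3 completes the proof. ∎

We shall also use the following consequence of (1), valid for all $R\in\mathcal R_L$ and $\beta\in\mathcal B_n$:

$$\max_t|\Delta_t|\le\bar\Delta_n:=L\big(|\hat\lambda|\,\|B_n^*\|+r_0|\hat\lambda|+|\hat\lambda|^{1/2}\big).\tag{10}$$

By Doob's inequality, $E^*\|B_n^*\|^2\le4$ for any data.

*Proof of Theorem 3(a).* Here $r_n\to\infty$ and $\delta_n\to0$, so $\hat B_n\in\mathcal B_n$ eventually. Choose a maximizing pair in Step 3 of the algorithm. By (10), $\bar\Delta_n\to0$ in $P^*$-probability.

The martingale $M_n^*-M_n^w$ has predictable variation at most $(e^{\bar\Delta_n}-1)^2\hat U_n(1)$, and $\|U_n^*-\hat U_n\|\le(e^{2\bar\Delta_n}-1)\hat U_n(1)$. By [L], $(M_n^*,U_n^*)$ has the same limit as $(M_n^w,\hat U_n)$. Hence $p_n$ and $p_n^w$ both converge to $F(\tau_\infty;\log\sigma,0,0)$. ∎

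*Proof of Theorem 2.* Under the null, $\tau_\infty=\tau(M,V)$ in both cases. Given $(\xi,R)$, the process $B$ is a Brownian motion. By Assumption 3, the variable

$$p_\infty:=F(\tau(M,V);\xi,\lambda,R)$$

is therefore uniform on $(0,1)$. If $\lambda=0$, the preceding proof gives $p_n\to p_\infty$.

Let $\lambda\ne0$, and put $r:=r_0+|\lambda|^{-1/2}$ and $\delta:=4\Phi(-r)$. In Case A take $\beta_n=\hat B_n$. In Case B we have $d_t=-M_n(1)$, and we take $\beta_n=\hat B_n+\theta_n\hat C_n$ with $\theta_n\in\Theta_n$ nearest to $M(1)$. In both cases $\beta_n\to B$, by Lemma 2.

Choose $R_n\in\mathcal R_n$ converging to the true response $R$. Since $\log\sigma-\lambda R(B)=\xi$, Lemma A.1 gives $p_n(R_n,\beta_n)\to p_\infty$. This also proves the last assertion of the theorem.

On $\{\|B\|<r\}$ we have $\beta_n\in\mathcal B_n$ eventually, so that $\liminf p_n\ge\delta+p_\infty$. The reflection principle gives $P(\|B\|\ge r)\le\delta$. For $\alpha\ge\delta$, Fatou's lemma now yields

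$$\limsup_nP(p_n\le\alpha)\le\delta+P(p_\infty\le\alpha-\delta)=\alpha.$$

For $\alpha<\delta$ the limit is zero, because $p_n\ge\delta_n\to\delta$. ∎

*Proof of Theorem 3(b).* If $\lambda=0$, the claim follows from the limit found in (a). Otherwise $r_n$ is bounded and $\hat C_n(1)$ has a positive limit, so the admissible values of $\theta$ are bounded. As $\mathcal R$ is compact, any sequence of maximizers has a convergent subsequence. By Lemma A.1,

$$\limsup_n(p_n-\delta_n)\le\sup_{\xi\in\mathscr D,\,R\in\mathcal R}F(\tau_\infty;\xi,\lambda,R).$$

If $\tau_n\ge0$ infinitely often, then $\tau_\infty\ge0$, and the right-hand side is at most $\alpha$. ∎

*Proof of Theorem 3(c).* By subsequences and Skorokhod's representation, we may fix a realization at which $\hat\lambda$ is bounded, $\hat U_n$ converges to a continuous, strictly increasing function, and $\tau_n\to\infty$. If $\mathcal B_n$ is empty, then $p_n=\delta_n$. Otherwise choose a maximizing pair.

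By (10), $\bar\Delta_n$ is bounded in $P^*$-probability, and

$$e^{-2\bar\Delta_n}d\hat U_n\le dU_n^*\le e^{2\bar\Delta_n}d\hat U_n.$$

So $U_n^*$ is tight, with continuous, strictly increasing limits. It is both the quadratic variation and the predictable variation of $M_n^*$, whose jumps vanish. Hence $M_n^*$ is tight with continuous limits (Jacod and Shiryaev, 2003, VI.4.13).

Stop when $|B_n^*|$ exceeds a large constant, and apply [KP] to $U_n^*=M_n^{*2}-2\int M_{n-}^*dM_n^*$. This shows that in any joint limit the first component has the second as its quadratic variation, and so is not linear. Every limit is therefore concentrated on continuity points of $\tau$. Thus $\tau(M_n^*,U_n^*)$ is tight, and $P^*(\tau(M_n^*,U_n^*)\ge\tau_n)\to0$. ∎

### A.6 Proof of Corollary 2

For any sequence $\rho_n\to0$, model (3) satisfies Assumptions 1–2 with $\lambda=0$. By Theorem 3(a), $p_n\Rightarrow p^w$, where $p^w$ is the limiting wild bootstrap $p$-value at $\rho=0$. A diagonal argument then gives

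$$\liminf_{\rho\to0}\ \liminf_n\ P(p_n\le\alpha)\ge P(p^w<\alpha).$$

For $\tau_J$, the right-hand side is $E\,\Phi\{c\,(J^{-2}\sum_j1/\Delta_jV)^{1/2}-z_\alpha\}$, which tends to $\Pi(c)$ as $J\to\infty$. For the CUSUM test it tends to one as the break grows, since the limiting bootstrap distribution does not depend on the break. Now apply parts (c) and (a) of Corollary 1. ∎
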